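\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]

\title{On the solvability of the nonstationary Stokes system in a cone:\\ a proof by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The paper contains a short proof of the theorem of Kozlov and Rossmann on the unique solvability, in weighted Sobolev spaces,
of the nonstationary Stokes system with Dirichlet conditions in a three-dimensional cone. One weighted energy estimate
gives the theorem for the whole range of weights, together with the accompanying regularity assertion.
\end{abstract}

\section*{Introduction}

Let $K=\{x\in\mathbb{R}^3:\ \omega=x/|x|\in\Omega\}$, where $\Omega$ is a domain on the unit sphere with nonempty boundary of class $C^2$.
The subject of this paper is the initial-boundary value problem
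\begin{eqnarray} \label{stokes1}
&& \partial_t u-\Delta u+\nabla p=f,\quad -\nabla\cdot u=g\ \mbox{ in }K\times(0,\infty),\\ \label{stokes2}
&& u=0\ \mbox{ on }\partial K\times(0,\infty),\qquad u(\cdot,0)=0\ \mbox{ in }K.
\end{eqnarray}
Our aim is to simplify the proof of the existence and uniqueness theorem for this problem, which is due to Kozlov and Rossmann
\cite[Theorems 2.4 and 3.1]{kr-16}. The stationary theory is classical, see \cite{kmr-01,mp-83,mr-10}.
The nonstationary theorem is the starting point of the papers \cite{kr-18a,kr-18b} on the asymptotics of solutions.
Plane angles are treated in \cite{r-18} and an $L_p$ theory is given in \cite{kr-20}.

Most of the work (Sections 1 and 2) concerns the Laplace transformed problem
\begin{equation} \label{par}
su-\Delta u+\nabla p=f,\quad -\nabla\cdot u=g\ \mbox{ in }K,\qquad u=0\ \mbox{ on }\partial K\backslash\{0\},
\end{equation}
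where $\mathrm{Re}\,s\ge0$, $s\ne0$. With $r=|x|$, the spaces $V_\beta^l=V_\beta^l(K)$ and $E_\beta^l=E_\beta^l(K)$ are defined by the norms
\[
\|u\|^2_{V_\beta^l}=\sum_{|\alpha|\le l}\int_K r^{2(\beta-l+|\alpha|)}|\partial_x^\alpha u|^2\,dx,\qquad
\|u\|^2_{E_\beta^l}=\|u\|^2_{V_\beta^l}+\sum_{|\alpha|\le l}\int_K r^{2\beta}|\partial_x^\alpha u|^2\,dx .
\]
The theorem states that (\ref{par}) is uniquely solvable in $E_\beta^2\times V_\beta^1$, with an estimate which is uniform in $s$, if
$\beta\ne\frac12$ lies in the interval
\[
I=\Big(\,\frac12-\lambda_1^+\,,\ \min\Big(\mu_2^++\frac12\,,\ \lambda_1^++\frac32\Big)\Big)
\]
and if $\int_K g\,dx=0$ in the case $\beta>\frac12$. The number $\lambda_1^+\in(0,1]$ is the first positive eigenvalue of the pencil
of the stationary Stokes problem. The number $\mu_2^+>0$ is such that $\mu_2^+(\mu_2^++1)$ is the first positive
Neumann eigenvalue of $\Omega$.

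The proof in \cite{kr-16} is the only one known to us. It starts with a surjectivity theorem for the divergence in $K$.
Solonnikov's theorem on the nonstationary system in bounded domains and the asymptotics of very weak solutions of the Neumann
problem in $K$ then give normal solvability. After that, the weight is moved in steps of length at most $\frac12$, injectivity is checked in five cases,
and the coefficient of the term $r^{-1}$ in the pressure is computed in order to cross the value $\beta=\frac12$.

None of these steps occurs below, and no result on a nonstationary or parameter-dependent problem is quoted.
We explain the argument for $g=0$. We multiply (\ref{par}) by the solenoidal part $w^2u-\nabla q$ of $w^2u$, where $w=w(r)$ is a weight.
Since $u$ has no flux through the spheres $r=const$, the potential $q$ can be sought among the functions with zero spherical means.
For these functions, Hardy's inequality holds with the constant $\mu_2^++\frac12$. Hence the Lax--Milgram lemma provides $q$ whenever
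$\sup|rw'/w|<\mu_2^++\frac12$ (Section 1). The resulting energy estimate is valid on the whole of $I$, and the value $\frac12$ plays no role in it.
With a truncated weight, it gives existence for compactly supported data in one step. Green's formula then gives uniqueness, the final
estimate and the independence of $\beta$ (Section 2). In Section 3, we return to the problem (\ref{stokes1}), (\ref{stokes2}).
The results of \cite{kr-16} on exponents outside $I\backslash\{\frac12\}$ are not considered here.

Several ingredients are borrowed. Conjugation of a form by a truncated weight is Agmon's method \cite{agmon}.
The observation that the viscous part of the pressure is of lower order, because it is governed by a boundary integral, is used in
\cite[Lemma 2.5]{kr-16}; related pressure estimates appear in \cite{ghhs,ns-03,tolksdorf}. Weighted test functions, the Helmholtz projection
and Hardy inequalities are applied to plane wedges with Navier slip in \cite{bravin,gnann}. The cut-off argument at the vertex, the pairing of
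exponents with $0\le\beta+\gamma\le2$ and the passage to the time-dependent problem follow \cite{kr-16}. The density Lemma \ref{dense} is
in \cite{kr-18a}. The only results used without proof are textbook facts and the classical elliptic theorems listed in Subsection 1.2.

\section{Weighted estimates and solenoidal vector functions}

\subsection{Notation and elementary inequalities}

The norm and the scalar product in $L_2=L_2(K)$ are written as $\|\cdot\|$ and $(\cdot,\cdot)$. The product $u\cdot v$ of vectors is bilinear, and
$W^l$ denotes the $L_2$ Sobolev space. For $0<a<b<\infty$, the set $K(a,b)=\{x\in K:\ a<r<b\}$ is a bounded Lipschitz domain.
We write $u\in W^l_{loc}$ if $u\in W^l(K(a,b))$ for all $a,b$, and $u\in W^l_c$ if moreover $u$ vanishes outside some $K(a,b)$.

We fix a smooth nonincreasing function $\chi(r)$ which equals 1 for $r\le1$ and 0 for $r\ge2$, and put $\zeta_n(r)=\chi(r/n)-\chi(nr)$.
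The functions $\zeta_n$ increase to 1, and $\zeta_n\phi\to\phi$ in $V_\beta^l$ for every $\phi\in V_\beta^l$. Since $|\nabla\zeta_n|\le c/r$,
\begin{equation} \label{cut}
\int_K J\cdot\nabla\zeta_n\,dx\to0\quad\mbox{if } r^{-1}J\in L_1(K).
\end{equation}
A {\em $b$-weight} is a positive, locally Lipschitz function $w=w(r)$ such that $|rw'|\le b\,w$.
Then $w^{-1}$ is a $b$-weight and $r^{-1}w$ is a $(b+1)$-weight. All constants in estimates containing $w$ depend on $w$ only through $b$.

Let $M\phi(r)$ be the mean value of $\phi(r\omega)$ over $\omega\in\Omega$. By the definition of $\mu_2^+$,
\begin{equation} \label{poincare}
\mu_2^+(\mu_2^++1)\int_\Omega|\phi-M\phi|^2\,d\omega\le\int_\Omega|\nabla_\omega\phi|^2\,d\omega .
\end{equation}
If $u=0$ on $\partial K\backslash\{0\}$, then Friedrichs' inequality in $\Omega$ gives $\|r^{-1}wu\|\le c\,\|w\nabla u\|$. Hardy's inequality reads
\begin{equation} \label{hardy}
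\big|\beta+\tfrac12\big|\ \|r^{\beta-1}\phi\|\le\|r^\beta\partial_r\phi\|\quad\mbox{for }\phi\in V_\beta^1 .
\end{equation}
Finally, let $p\in W^1_{loc}$ and $r^\beta\nabla p\in L_2$, where $\beta>-\frac12$. Then $(Mp)'$ is integrable at infinity, so the limit
$p_\infty=\lim_{r\to\infty}Mp(r)$ exists. Applying (\ref{poincare}) to $p-Mp$ and the one-dimensional Hardy inequality to $Mp-p_\infty$, we get
\begin{equation} \label{const}
\|p-p_\infty\|_{V_\beta^1}\le c\,\|r^\beta\nabla p\| .
\end{equation}

\subsection{Classical results on stationary problems}

We use the following four facts. In the first three, ${\cal D}\subset\mathbb{R}^3$ is a bounded Lipschitz domain.
\begin{itemize}
\item[(A)] The divergence maps $\mathring{W}^1({\cal D})$ onto the functions in $L_2({\cal D})$ with mean value zero. By duality, a functional
$F\in W^{-1}({\cal D})$ which vanishes on the divergence-free fields is the gradient of a function $p\in L_2({\cal D})$ with mean value zero, and
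$\|p\|_{L_2({\cal D})}\le c\,\|F\|_{W^{-1}({\cal D})}$ (see \cite[Theorem III.3.1]{galdi}).

\item[(B)] Let $\partial{\cal D}\in C^2$. If $(u,p)\in\mathring{W}^1({\cal D})\times L_2({\cal D})$, $-\Delta u+\nabla p=F\in L_2({\cal D})$ and
$-\nabla\cdot u=g\in W^1({\cal D})$, then
\[
\|u\|_{W^2({\cal D})}+\|\nabla p\|_{L_2({\cal D})}\le c\,\big(\|F\|_{L_2({\cal D})}+\|g\|_{W^1({\cal D})}\big)
\]
(see \cite[Chapter I, \S2]{temam}). A weak solution $q\in W^1({\cal D})$ of $\Delta q=\psi\in L_2({\cal D})$ with zero Neumann data satisfies
$\|\nabla^2q\|_{L_2({\cal D})}\le c\,\|\psi\|_{L_2({\cal D})}$ (see \cite[Chapter 2]{grisvard}).

\item[(C)] The inequality $\|v\|^2_{L_2(\partial{\cal D})}\le c\,\|v\|_{L_2({\cal D})}\|v\|_{W^1({\cal D})}$ holds for $v\in W^1({\cal D})$
(see \cite[Theorem 1.5.1.10]{grisvard}).

\item[(D)] Let $\frac12-\lambda_1^+<\beta<\frac32+\lambda_1^+$. For all $(F,g)\in V_\beta^0\times V_\beta^1$, the stationary problem
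\begin{equation} \label{stat}
-\Delta u+\nabla p=F,\quad -\nabla\cdot u=g\ \mbox{ in }K,\qquad u=0\ \mbox{ on }\partial K\backslash\{0\}
\end{equation}
has a unique solution in $V_\beta^2\times V_\beta^1$, and the solution operator is bounded. If the data belong to these spaces for two such
exponents, then the two solutions coincide.
\end{itemize}
Assertion (D) is Kondrat'ev's theorem for the Stokes system (see \cite{mp-83}, \cite[Chapter 10]{mr-10} and
\cite[Chapter 3, Theorems 5.1 and 5.6]{np-94}), which is also used in \cite{kr-16}. It applies because the strip
$-1-\lambda_1^+<\mathrm{Re}\,\lambda<\lambda_1^+$ contains no eigenvalues of the Stokes pencil \cite[Chapter 5]{kmr-01}.
The solution $(u,p)=(0,1)$ shows that $\lambda_1^+\le1$. Thus, every $\beta\in I$ satisfies
\[
-\tfrac12<\beta<\tfrac52\quad\mbox{and}\quad|\beta|<\mu_2^++\tfrac12\,.
\]
We need (B) and (C) in the following weighted form.

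\begin{Le} \label{local}
Let $w$ be a $b$-weight, $F,\psi\in W^0_{loc}$ and $g\in W^1_{loc}$.

{\em 1)} Every solution $(u,p)\in W^1_{loc}\times W^0_{loc}$ of {\em (\ref{stat})} belongs to $W^2_{loc}\times W^1_{loc}$, and
\begin{equation} \label{loc1}
\|w\nabla^2u\|+\|w\nabla p\|\le c\,\big(\|wF\|+\|w\nabla g\|+\|r^{-1}w\nabla u\|\big).
\end{equation}

{\em 2)} If $q\in W^1_{loc}$ and
\begin{equation} \label{neumann}
\int_K\nabla q\cdot\nabla\phi\,dx=-\int_K\psi\,\phi\,dx\quad\mbox{for all }\phi\in W^1_c,
\end{equation}
then $q\in W^2_{loc}$ and $\|rw\nabla^2q\|\le c\,\big(\|rw\psi\|+\|w\nabla q\|\big)$.

{\em 3)} Every $v\in W^1_{loc}$ satisfies
\begin{equation} \label{trace}
\int_{\partial K}r\,w^2|v|^2\,d\sigma\le c\,\|wv\|\,\big(\|wv\|+\|rw\nabla v\|\big).
\end{equation}
\end{Le}

P r o o f.
Let $G=K(1,2)$ and $G'=K(\frac12,4)$. Subtract from $p$ and $q$ their mean values over $G'$. By (A) and the inequalities of Friedrichs and Poincar\'e,
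\[
\|u\|_{L_2(G')}+\|p\|_{L_2(G')}+\|g\|_{L_2(G')}\le c\,\big(\|F\|_{L_2(G')}+\|\nabla u\|_{L_2(G')}\big)
\]
and $\|q\|_{L_2(G')}\le c\,\|\nabla q\|_{L_2(G')}$. We multiply $u,p,q$ by a smooth function of $r$ which equals 1 on $[1,2]$ and is supported in
$(\frac12,4)$. Then we apply (B) in a bounded $C^2$ domain lying between $G'$ and $K$. Together with (C), this gives the three inequalities
without weights, with $G$ on the left and $G'$ on the right. Now we dilate by $2^\nu$, multiply by the appropriate power of $w(2^\nu)$ and sum over all
integers $\nu$. In 1) and 2) we sum the squares, and in 3) we use the Cauchy--Schwarz inequality. The result follows, since
$4^{-b}\le w(r)/w(2^\nu)\le4^b$ on $2^\nu G'$. \hfill $\Box$

\subsection{A solenoidal test function}

Let $U_r=U\cdot\omega$ denote the radial component of a vector function $U\in W^0_{loc}$. We call $U$ {\em solenoidal} if
\begin{equation} \label{sol}
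\int_K U\cdot\nabla\phi\,dx=0\ \mbox{ for all }\phi\in W^1_c\qquad\mbox{and}\qquad MU_r=0 .
\end{equation}

\begin{Le} \label{orth}
{\em 1)} If $U\in V_\beta^0$ for some real $\beta$, then the first condition in {\em (\ref{sol})} implies the second.

{\em 2)} Let $w$ be a $b$-weight. If $U$ is solenoidal, $\phi\in W^1_{loc}$ and $wU,\ w^{-1}\nabla\phi\in L_2$, then $(U,\nabla\phi)=0$.
\end{Le}

P r o o f.
1) Radial functions $\phi$ in (\ref{sol}) show that $r^2MU_r$ is equal to a constant $a$. Hence
$\|r^\beta U\|^2\ge|\Omega|\int_0^\infty|a|^2r^{2\beta-2}\,dr$, and this forces $a=0$.

2) By the second condition in (\ref{sol}), we have $(U,\nabla M\phi)=0$. So we may assume that $M\phi=0$. Then $r^{-1}w^{-1}\phi\in L_2$ by (\ref{poincare}),
and (\ref{cut}) allows us to pass to the limit in the equality $(U,\nabla(\zeta_n\phi))=0$. \hfill $\Box$ \\

The next lemma is the only place where the value of $\mu_2^+$ matters.

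\begin{Le} \label{test}
Let $w$ be a $b$-weight with $b<\mu_2^++\frac12$, and let $U$ be solenoidal, $wU\in L_2$. Then there exists a function $q\in W^2_{loc}$ such that
$w^2U-\nabla q$ is solenoidal and
\[
\|w^{-1}\nabla q\|+\|rw^{-1}\nabla^2q\|\le c\,\|wU\| .
\]
\end{Le}

P r o o f.
Let $Z=\{y\in V_0^1:\ My=0\}$. Since $\frac14+\mu_2^+(\mu_2^++1)=(\mu_2^++\frac12)^2$, the inequalities (\ref{poincare}) and (\ref{hardy}) add up to
\[
\big(\mu_2^++\tfrac12\big)\,\|r^{-1}y\|\le\|\nabla y\|\quad\mbox{for }y\in Z .
\]
The real vector $\kappa=w^{-1}\nabla w$ satisfies $|\kappa|\le b/r$. Therefore, the form
\[
B(y,z)=\big(\nabla(wy),\nabla(w^{-1}z)\big)=(\nabla y+\kappa y,\ \nabla z-\kappa z)
\]
is bounded on $Z$, and it is coercive:
\[
\mathrm{Re}\,B(y,y)=\|\nabla y\|^2-\|\kappa y\|^2\ge\Big(1-\frac{b^2}{(\mu_2^++1/2)^2}\Big)\,\|\nabla y\|^2 .
\]
The function $\psi=U\cdot\nabla(w^2)=2ww'U_r$ satisfies $M\psi=0$ and $\|rw^{-1}\psi\|\le2b\,\|wU\|$. By the Lax--Milgram lemma, there exists $y\in Z$ with
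$B(y,z)=-(\psi,w^{-1}z)$ for all $z\in Z$ and $\|\nabla y\|\le c\,\|wU\|$.

We put $q=wy$. Then $\|w^{-1}\nabla q\|\le c\,\|wU\|$, and (\ref{neumann}) holds if $M\phi=0$. For radial $\phi$, both sides of (\ref{neumann}) vanish,
because $Mq=M\psi=0$. Thus (\ref{neumann}) holds for all $\phi\in W^1_c$, and Lemma \ref{local} gives the bound for $\nabla^2q$.
Inserting $w^2\phi$ in (\ref{sol}), we see that $\int_K w^2U\cdot\nabla\phi\,dx$ is also equal to the right-hand side of (\ref{neumann}).
Since moreover $M(w^2U_r-\partial_rq)=0$, the vector function $w^2U-\nabla q$ is solenoidal. \hfill $\Box$

\section{Solvability of the parameter-dependent problem}

In Subsections 2.1--2.3, we assume that $|s|=1$ and $\mathrm{Re}\,s\ge0$. Then
\begin{equation} \label{sector}
|s\,a_1+a_2|\ge\max(a_1,a_2)\quad\mbox{for }a_1,a_2\ge0 .
\end{equation}
All constants are independent of $s$. A {\em solution} of (\ref{par}) is always understood to belong to $W^2_{loc}\times W^1_{loc}$.

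\subsection{A weighted energy estimate}

The divergence $g$ enters the estimate through a vector function $h$ such that $u-h$ is solenoidal. No derivatives of $h$ are required.

\begin{Le} \label{energy}
Let $w$ be a $b$-weight with $b<\mu_2^++\frac12$. Suppose that $(u,p)$ is a solution of {\em (\ref{par})}, that $u-h$ is solenoidal, and that
$\|wu\|$ and
\[
D=\|wf\|+\|w\nabla g\|+\|wh\|,\qquad Y=\|r^{-1}w\nabla u\|
\]
are finite. Then
\begin{equation} \label{en}
\|wu\|+\|w\nabla u\|+\|w\nabla^2u\|+\|w\nabla p\|\le c_0\,(D+Y),
\end{equation}
where $c_0$ depends only on $\Omega$ and $b$.
\end{Le}

P r o o f.
Let $S=\|wu\|+D+Y$. The estimate (\ref{loc1}) with $F=f-su$ gives $\|w\nabla^2u\|+\|w\nabla p\|\le cS$. In the identity
\begin{equation} \label{ibp}
\int_K\zeta_nw^2|\nabla u|^2\,dx+(\Delta u,\zeta_nw^2u)=-\sum_{j=1}^3\int_K\partial_{x_j}(\zeta_nw^2)\ \partial_{x_j}u\cdot\bar u\,dx,
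\end{equation}
the right-hand side is bounded by $c\,YS$. Letting $n\to\infty$, we get $\|w\nabla u\|\le cS$ and
\begin{equation} \label{en1}
\big|\,\|w\nabla u\|^2+(\Delta u,w^2u)\big|\le c\,YS .
\end{equation}
It remains to show that $S\le c\,(D+Y)$.

We apply Lemma \ref{test} to $U=u-h$ and put $v=w^2U-\nabla q$. Then
\[
\|w^{-1}v\|+\|w^{-1}\nabla q\|+\|rw^{-1}\nabla^2q\|\le cS .
\]
By Lemma \ref{orth}, we have $(\nabla p,v)=0$ and $(U,\nabla q)=0$. Hence the scalar product of the first equation in (\ref{par}) with $v$ is
\begin{equation} \label{en2}
s\,\|wU\|^2-(\Delta u,w^2u)=(f-sh,v)-(\Delta u,w^2h)-(\Delta u,\nabla q).
\end{equation}
The first two terms on the right are bounded by $c\,DS$. In the third term we integrate by parts, which is allowed by (\ref{cut}), since
$r^{-1}|\nabla u|\,|\nabla q|\in L_1(K)$. The inequality (\ref{trace}) with the weights $r^{-1}w$ and $w^{-1}$ gives
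\[
\int_{\partial K}r^{-1}w^2|\nabla u|^2\,d\sigma\le c\,YS,\qquad\int_{\partial K}r\,w^{-2}|\nabla q|^2\,d\sigma\le c\,S^2 .
\]
Consequently,
\[
|(\Delta u,\nabla q)|\le\int_{\partial K}|\nabla u|\,|\nabla q|\,d\sigma+\int_K|\nabla u|\,|\nabla^2q|\,dx\le c\,\big(Y^{1/2}S^{3/2}+YS\big).
\]
Since $D+Y\le S$, it follows from (\ref{sector}), (\ref{en1}) and (\ref{en2}) that
\[
\|wU\|^2\le\big|\,s\,\|wU\|^2+\|w\nabla u\|^2\big|\le c\,(D+Y)^{1/2}S^{3/2}.
\]
But $S\le\|wU\|+2D+Y$. Thus $S^2\le c\,(D+Y)^{1/2}S^{3/2}$, and $S\le c\,(D+Y)$ because $S$ is finite. \hfill $\Box$ \\

For large $r$, the term $Y$ can be absorbed by the left-hand side of (\ref{en}). For small $r$, it is controlled by the stationary theory.
This leads to the following lemma, which is both an a priori estimate and a statement on decay at infinity.

\begin{Le} \label{apriori}
Let $\beta\in I$, $f,h\in V_\beta^0$ and $g\in V_\beta^1$. Suppose that $(u,p)$ is a solution of {\em (\ref{par})} such that $u-h$ is solenoidal and
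\begin{equation} \label{class}
(\chi u,\chi p)\in V_\beta^2\times V_\beta^1,\qquad(1-\chi)\,r^{\min(\beta,0)}\big(|u|+|\nabla u|\big)\in L_2 .
\end{equation}
Then $u\in E_\beta^2$ and
\begin{equation} \label{ap}
\|u\|_{E_\beta^2}+\|r^\beta\nabla p\|\le c\,\Big(\|f\|_{V_\beta^0}+\|g\|_{V_\beta^1}+\|h\|_{V_\beta^0}+\|u\|_{L_2(G)}\Big),
\end{equation}
where $c$ and the set $G=K(\delta,R)$ depend only on $\Omega$ and $\beta$.
\end{Le}

P r o o f.
Let $D_\beta$ be the sum of the first three norms on the right of (\ref{ap}). For $\delta<\frac12$, let $\chi_\delta(r)=\chi(r/\delta)$, and let
$p_\delta$ be the mean value of $p$ over $K(\delta,2\delta)$. Since $\beta>-\frac12$, the pair $\chi_\delta\,(u,p-p_\delta)$ belongs to
$V_\beta^2\times V_\beta^1$. It solves (\ref{stat}) with the data
\[
\chi_\delta f-s\chi_\delta u-2(\nabla\chi_\delta\cdot\nabla)u-u\,\Delta\chi_\delta+(p-p_\delta)\nabla\chi_\delta
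\quad\mbox{and}\quad\chi_\delta g-u\cdot\nabla\chi_\delta .
\]
We apply (D) and estimate $p-p_\delta$ on $K(\delta,2\delta)$ by means of (A). This gives
\[
\|\chi_\delta u\|_{V_\beta^2}\le c\,\delta^2\,\|\chi_\delta u\|_{V_\beta^2}+C(\delta)\,\big(D_\beta+\|u\|_{W^1(K(\delta,2\delta))}\big)
\]
with $c$ independent of $\delta$. We fix $\delta$ such that $c\delta^2\le\frac12$. Then, for every $R\ge1$,
\begin{equation} \label{vertex}
\Big(\int_{K\cap\{r<R\}}r^{2\beta-2}|\nabla u|^2\,dx\Big)^{1/2}\le C(R)\,\big(D_\beta+\|u\|_{W^1(K(\delta,R))}\big).
\end{equation}

Now let $w=r^\beta$ if $\beta\le0$, and $w=\min(r,N)^\beta$ if $\beta>0$. This is a $|\beta|$-weight, and $w\le r^\beta$.
By (\ref{class}), the norms $\|wu\|$ and $Y=\|r^{-1}w\nabla u\|$ are finite. Thus (\ref{en}) holds with $c_0$ independent of $N$. Furthermore,
\[
Y\le R^{-1}\|w\nabla u\|+C(R)\,\big(D_\beta+\|u\|_{W^1(K(\delta,R))}\big)
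\]
by (\ref{vertex}). We choose $R=2c_0+1$ and $G=K(\delta,R)$. Then both $Y$ and the left-hand side of (\ref{en}) are bounded by
$c\,(D_\beta+\|u\|_{W^1(G)})$. Letting $N\to\infty$ and using Friedrichs' inequality for $\|r^{\beta-2}u\|$, we obtain
\[
\|u\|_{E_\beta^2}+\|r^\beta\nabla p\|\le c\,\big(D_\beta+\|u\|_{W^1(G)}\big).
\]
The inequality $\|u\|_{W^1(G)}\le\varepsilon\,\|u\|_{W^2(G)}+C(\varepsilon)\,\|u\|_{L_2(G)}$ completes the proof. \hfill $\Box$

\subsection{Existence of solutions for data with compact support}

\begin{Le} \label{exist}
Let $f\in W^0_c$, $g\in W^1_c$ and $\int_K g\,dx=0$. Then {\em (\ref{par})} has a solution which belongs to $E_\beta^2\times V_\beta^1$ for all
$\beta\in I$. If $g=0$, then $u$ is solenoidal and $\|u\|\le\|f\|$.
\end{Le}

P r o o f.
By (A), there exists $h\in W^1_c$ such that $-\nabla\cdot h=g$ and $h=0$ on $\partial K$. We take $h=0$ if $g=0$.
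Let $H$ be the space of divergence-free vector functions in $W^1(K)$ which vanish on $\partial K\backslash\{0\}$.
Its elements are solenoidal by Lemma \ref{orth}. By (\ref{sector}) and the Lax--Milgram lemma, there exists $u\in h+H$ such that
\[
s\,(u,v)+(\nabla u,\nabla v)=(f,v)\quad\mbox{for all }v\in H.
\]
If $g=0$, then the choice $v=u$ gives $\|u\|\le\|f\|$. Applying (A) in the domains $K(1/n,n)$ and adjusting the constants, we find $p\in W^0_{loc}$
such that (\ref{par}) holds in the sense of distributions.

Lemma \ref{local} with $w=\min(r,1)$ and $F=f-su$ shows that $(u,p)\in W^2_{loc}\times W^1_{loc}$ and that $r\nabla^2u$ and $r\nabla p$ are square
integrable near the vertex. Hence $(\chi u,\chi p)\in V_1^2\times V_1^1$ by Friedrichs' inequality and (\ref{const}). This pair solves (\ref{stat})
with data which differ from $(-s\chi u,0)$ by an element of $W^0_c\times W^1_c$. Let $\beta\in I$. Since $r^{-1}u\in L_2$ and $\beta>-1$, these data belong to
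$V_\beta^0\times V_\beta^1$. Therefore, $(\chi u,\chi p)\in V_\beta^2\times V_\beta^1$ by (D).

The second condition in (\ref{class}) holds because $u\in W^1(K)$. So Lemma \ref{apriori} yields $u\in E_\beta^2$ and $r^\beta\nabla p\in L_2$.
By (\ref{const}), the pair $(u,p-p_\infty)$ is the required solution. It does not depend on $\beta$. \hfill $\Box$

\subsection{Uniqueness and an estimate of the solution}

Let $X_\beta^1=V_\beta^1\cap(V_{-\beta}^1)^*$. This is the Hilbert space of all $g\in V_\beta^1$ for which the functional $\phi\mapsto\int_K g\phi\,dx$,
$\phi\in W^1_c$, extends continuously to $V_{-\beta}^1$. If $(u,p)\in E_\beta^2\times V_\beta^1$ solves (\ref{par}), then $f\in V_\beta^0$ and
$g\in X_\beta^1$, because
\begin{equation} \label{div}
\int_K g\,\phi\,dx=\int_K u\cdot\nabla\phi\,dx\quad\mbox{for }\phi\in W^1_c .
\end{equation}

\begin{Le} \label{unique}
{\em 1)} For given $f$ and $g$, the problem {\em (\ref{par})} has at most one solution in the union of the spaces $E_\beta^2\times V_\beta^1$, $\beta\in I$.

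{\em 2)} If $\beta\in I$ and $\beta\ne\frac12$, then every solution $(u,p)\in E_\beta^2\times V_\beta^1$ satisfies
\begin{equation} \label{est1}
\|u\|_{E_\beta^2}+\|p\|_{V_\beta^1}\le c\,\big(\|f\|_{V_\beta^0}+\|g\|_{X_\beta^1}\big).
\end{equation}
\end{Le}

P r o o f.
1) Let $(u,p)\in E_\beta^2\times V_\beta^1$ be a solution, $\beta\in I$. For $\Phi\in W^0_c$, let $(v,q)$ be the solution with the data $(\Phi,0)$
given by Lemma \ref{exist}. The number $\gamma=\min(\frac12,2-\beta)$ lies in $I$, and $0\le\beta+\gamma\le2$. Hence
\[
u\in V_{\beta-2}^0\cap V_\beta^0\subset V_{-\gamma}^0\quad\mbox{and}\quad v\in V_{\gamma-2}^0\cap V_\gamma^0\subset V_{-\beta}^0 .
\]
The equations for $(u,p)$ and $(v,q)$ imply
\[
f\cdot v+g\,q-u\cdot\Phi=\nabla\cdot J,\quad\mbox{where }J_j=u\cdot\partial_{x_j}v-v\cdot\partial_{x_j}u+p\,v_j-q\,u_j .
\]
The vector function $J$ vanishes on $\partial K\backslash\{0\}$. Furthermore, $r^{-1}J\in L_1(K)$, since $r^{-1}(|\nabla u|+|p|)\in V_\beta^0$ and
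$r^{-1}(|\nabla v|+|q|)\in V_\gamma^0$. Thus, by (\ref{cut}),
\begin{equation} \label{green}
\int_K u\cdot\Phi\,dx=\lim_{n\to\infty}\int_K\zeta_n\,(f\cdot v+g\,q)\,dx .
\end{equation}
The right-hand side depends neither on $(u,p)$ nor on $\beta$. So $u$ and $\nabla p$ are determined by the data. The same is true for $p$, because
$p\in V_\beta^1$ and $\beta>-\frac12$ imply $p_\infty=0$.

2) Let $G$ be the set of Lemma \ref{apriori}. We take $\Phi=\bar u$ in $G$ and $\Phi=0$ elsewhere. Lemma \ref{apriori} with the exponent $\gamma$
and $h=0$, together with (\ref{hardy}) and $\|v\|\le\|\Phi\|$, gives $\|v\|_{E_\gamma^2}+\|q\|_{V_\gamma^1}\le c\,\|\Phi\|$. Since $0\le\beta+\gamma\le2$,
it follows that
\[
\|v\|_{V_{-\beta}^0}+\|\chi q\|_{V_{1-\beta}^0}+\|\zeta_n(1-\chi)q\|_{V_{-\beta}^1}\le c\,\|\Phi\|
\]
uniformly in $n$. In (\ref{green}), we pair these three functions with $f\in V_\beta^0$, $g\in V_{\beta-1}^0$ and $g\in(V_{-\beta}^1)^*$, respectively.
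The left-hand side of (\ref{green}) is $\|\Phi\|^2$, and we obtain
\begin{equation} \label{low}
\|u\|_{L_2(G)}=\|\Phi\|\le c\,\big(\|f\|_{V_\beta^0}+\|g\|_{X_\beta^1}\big).
\end{equation}
Since $\beta\ne\frac12$, the inequality (\ref{hardy}) shows that $\|r^{-\beta}\nabla\phi\|$ is an equivalent norm in $V_{-\beta}^1$. By the Riesz
representation theorem, there exists $h\in V_\beta^0$ such that
\[
\int_K h\cdot\nabla\phi\,dx=\int_K g\,\phi\,dx\ \mbox{ for }\phi\in W^1_c,\qquad\|h\|_{V_\beta^0}\le c\,\|g\|_{(V_{-\beta}^1)^*}.
\]
By (\ref{div}) and Lemma \ref{orth}, the difference $u-h$ is solenoidal. Now (\ref{est1}) follows from (\ref{ap}), (\ref{low}) and (\ref{hardy}).
\hfill $\Box$

\subsection{Arbitrary data and arbitrary \boldmath $s$}

If $\frac12<\beta<\frac52$, then $\chi\in V_{1-\beta}^0$ and $1-\chi\in V_{-\beta}^1$. In this case, the integral
\[
\int_K g\,dx=\lim_{n\to\infty}\int_K\zeta_n\,g\,dx=\int_K\chi g\,dx+\langle g,1-\chi\rangle
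\]
is a continuous functional on $X_\beta^1$. This is its meaning in \cite{kr-16} as well. For $\beta\in I$, let ${\cal X}_\beta$ be the kernel of this
functional if $\beta>\frac12$, and the whole space $X_\beta^1$ if $\beta<\frac12$.

\begin{Le} \label{dense}
Let $\beta\in I$, $\beta\ne\frac12$. Then the functions $g\in W^1_c$ with $\int_K g\,dx=0$ are dense in ${\cal X}_\beta$.
\end{Le}

P r o o f.
Multiplication by $\zeta_n$ is uniformly bounded in $V_\beta^1$ and $V_{-\beta}^1$, hence in $X_\beta^1$. If $g\in X_\beta^1$, then $\zeta_ng\to g$ in
$V_\beta^1$, and therefore weakly in $X_\beta^1$. Thus the subspace $W^1_c$ is dense in $X_\beta^1$.

It remains to correct the integrals. We fix $\rho\in W^1_c$ with $\int_K\rho\,dx=1$. If $\beta>\frac12$ and $g_n\in W^1_c$ converges to
$g\in{\cal X}_\beta$, then so does $g_n-\rho\int_K g_n\,dx$. If $\beta<\frac12$, then the functions $\rho_n(x)=n^{-3}\rho(x/n)$ have integral 1, and
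\[
\|\rho_n\|_{X_\beta^1}\le\|\rho_n\|_{V_\beta^1}+\|\rho_n\|_{V_{\beta+1}^0}\le c\,n^{\beta-1/2}\to0 .
\]
So every $g\in W^1_c$ is the limit of $g-\rho_n\int_K g\,dx$. \hfill $\Box$

\begin{Th} \label{main1}
Let $\beta\in I$, $\beta\ne\frac12$, $\mathrm{Re}\,s\ge0$ and $s\ne0$. Then the operator $A(s):(u,p)\mapsto(f,g)$ of the problem {\em (\ref{par})} is
an isomorphism from $\{(u,p)\in E_\beta^2\times V_\beta^1:\ u=0\mbox{ on }\partial K\backslash\{0\}\}$ onto $V_\beta^0\times{\cal X}_\beta$, and
\begin{equation} \label{est2}
\|u\|_{V_\beta^2}+|s|\,\|u\|_{V_\beta^0}+\|p\|_{V_\beta^1}\le c\,\Big(\|f\|_{V_\beta^0}+\|g\|_{V_\beta^1}+|s|\,\|g\|_{(V_{-\beta}^1)^*}\Big),
\end{equation}
where $c$ depends only on $\Omega$ and $\beta$. The solutions corresponding to the same data and to two such exponents $\beta$ coincide.
\end{Th}

P r o o f.
Let $\tau=|s|^{1/2}$. The functions $u(x/\tau)$ and $\tau^{-1}p(x/\tau)$ solve (\ref{par}) with the parameter $s/|s|$ and the data $\tau^{-2}f(x/\tau)$ and
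$\tau^{-1}g(x/\tau)$. This substitution multiplies every term of (\ref{est2}) by $\tau^{\beta-1/2}$. Hence we may assume that $|s|=1$.

By (\ref{div}), the operator $A(s)$ is continuous into $V_\beta^0\times X_\beta^1$. If $\beta>\frac12$, then
$r^{-1}u\in V_{\beta-1}^0\cap V_{\beta+1}^0\subset L_1(K)$, and (\ref{div}) with $\phi=\zeta_n$ and (\ref{cut}) give $\int_K g\,dx=0$.
So the range lies in $V_\beta^0\times{\cal X}_\beta$. It is dense in this space by Lemmas \ref{exist} and \ref{dense}, and it is closed by (\ref{est1}).
The remaining assertions are contained in Lemma \ref{unique}. \hfill $\Box$

\section{The time-dependent problem}

\subsection{Function spaces and the Laplace transform}

Let $Q=K\times\mathbb{R}_+$. The space $W_\beta^{2,1}(Q)$ consists of the functions $u\in L_2(\mathbb{R}_+,V_\beta^2)$ with
$\partial_tu\in L_2(\mathbb{R}_+,V_\beta^0)$ and carries the natural norm. The initial condition in (\ref{stokes2}) means that
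$u(t)=\int_0^t\partial_tu\,dt'$. By (\ref{div}), it implies the same relation for $g$ in $(V_{-\beta}^1)^*$, that is, $g(\cdot,0)=0$.
This compatibility condition is therefore necessary for solvability. It is implicit in \cite[Theorem 3.1]{kr-16} and is written out in the
restatement of that theorem in \cite{kr-18b}.

For a Hilbert space $V$, let ${\cal H}(V)$ be the space of holomorphic $V$-valued functions $\tilde u$ in the half-plane $\mathrm{Re}\,s>0$ with finite norm
\[
\sup_{\sigma>0}\Big(\int_{-\infty}^{+\infty}\|\tilde u(\sigma+i\tau)\|_V^2\,d\tau\Big)^{1/2}.
\]
By the Paley--Wiener theorem \cite[Theorem 1.8.3]{abhn}, the Laplace transform $u\mapsto\tilde u$ is an isomorphism from $L_2(\mathbb{R}_+,V)$ onto ${\cal H}(V)$.

\subsection{Existence, uniqueness and regularity of solutions}

\begin{Th} \label{main2}
Let $\frac12-\lambda_1^+<\beta<\min(\mu_2^++\frac12,\lambda_1^++\frac32)$, $\beta\ne\frac12$, and let
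\[
f\in L_2(\mathbb{R}_+,V_\beta^0),\quad g\in L_2(\mathbb{R}_+,V_\beta^1),\quad\partial_tg\in L_2\big(\mathbb{R}_+,(V_{-\beta}^1)^*\big),\quad g(\cdot,0)=0 .
\]
If $\beta>\frac12$, let $\int_K g(x,t)\,dx=0$ for almost all $t$. Then the problem {\em (\ref{stokes1}), (\ref{stokes2})} has exactly one solution
$(u,p)\in W_\beta^{2,1}(Q)\times L_2(\mathbb{R}_+,V_\beta^1)$, and
\begin{eqnarray*}
&&\|u\|_{W_\beta^{2,1}(Q)}+\|p\|_{L_2(\mathbb{R}_+,V_\beta^1)}\\
&&\quad\le c\,\Big(\|f\|_{L_2(\mathbb{R}_+,V_\beta^0)}+\|g\|_{L_2(\mathbb{R}_+,V_\beta^1)}+\|\partial_tg\|_{L_2(\mathbb{R}_+,(V_{-\beta}^1)^*)}\Big),
\end{eqnarray*}
where $c$ depends only on $\Omega$ and $\beta$.
\end{Th}

P r o o f.
Since $g(\cdot,0)=0$, the Laplace transform of $\partial_tg$ is $s\tilde g$. Hence $\tilde f\in{\cal H}(V_\beta^0)$, $\tilde g\in{\cal H}(V_\beta^1)$ and
$s\tilde g\in{\cal H}((V_{-\beta}^1)^*)$. The norm of $g(\cdot,t)$ in $(V_{-\beta}^1)^*$ is $O(t^{1/2})$. Therefore, the Laplace integral of $g$ converges in
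${\cal X}_\beta$ and is holomorphic with values in this space.

The operator $A(s)$ is an affine function of $s$, and it is invertible by Theorem \ref{main1}. Thus $(\tilde u,\tilde p)=A(s)^{-1}(\tilde f,\tilde g)$ is
holomorphic for $\mathrm{Re}\,s>0$. By (\ref{est2}), the norms of $\tilde u$ in ${\cal H}(V_\beta^2)$, of $s\tilde u$ in ${\cal H}(V_\beta^0)$ and of
$\tilde p$ in ${\cal H}(V_\beta^1)$ are bounded by the norms of the data. Let $u$, $u_1$ and $p$ be the inverse transforms of these three functions.
Then $u(t)=\int_0^tu_1\,dt'$, so $(u,p)$ solves (\ref{stokes1}), (\ref{stokes2}) and satisfies the estimate.

Conversely, the transform of any solution in $W_\beta^{2,1}(Q)\times L_2(\mathbb{R}_+,V_\beta^1)$ solves (\ref{par}) with the data $(\tilde f,\tilde g)$
for $\mathrm{Re}\,s>0$. Here $\tilde p\in V_\beta^1$ and $\tilde u\in V_\beta^2\cap V_\beta^0$. The identity (\ref{ibp}) with $w=r^\beta$ shows that
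$r^\beta\nabla\tilde u\in L_2$, so $\tilde u\in E_\beta^2$. Uniqueness now follows from Theorem \ref{main1}. \hfill $\Box$ \\

The regularity assertion \cite[Theorem 3.2]{kr-16} needs no further work.

\begin{Th}
Let $\beta,\gamma\in I\backslash\{\frac12\}$, and let $(u,p)\in W_\beta^{2,1}(Q)\times L_2(\mathbb{R}_+,V_\beta^1)$ solve
{\em (\ref{stokes1}), (\ref{stokes2})}. If $f$ and $g$ satisfy the assumptions of Theorem {\em \ref{main2}} with $\gamma$ in place of $\beta$, then
$(u,p)\in W_\gamma^{2,1}(Q)\times L_2(\mathbb{R}_+,V_\gamma^1)$.
\end{Th}

P r o o f.
Let $(v,q)$ be the solution given by Theorem \ref{main2} for the exponent $\gamma$. As we have just seen, the transforms of $(u,p)$ and $(v,q)$
solve the same problem (\ref{par}) in $E_\beta^2\times V_\beta^1$ and $E_\gamma^2\times V_\gamma^1$, respectively. They coincide by the last assertion of
Theorem \ref{main1}. \hfill $\Box$

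\end{document}
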